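\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Positive solutions for a critical elliptic system with logarithmic terms: the whole range of the coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We consider the system
\[
\begin{cases}
-\Delta u=\lambda_1u+\mu_1u^3+\beta v^2u+\theta_1u\log u^2,\\
-\Delta v=\lambda_2v+\mu_2v^3+\beta u^2v+\theta_2v\log v^2
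\end{cases}
\]
with Dirichlet conditions in a bounded smooth domain of $\R^4$, where $\lambda_i\in\R$ and $\mu_i,\theta_i>0$. Hajaiej, Liu, Song and Zou found a positive least energy solution for small $|\beta|$ and for large $\beta$, and asked whether these ranges are optimal. We prove that for every $\beta\in\R$ there is a positive solution whose energy is least among positive solutions. For $|\beta|\le\sqrt{\mu_1\mu_2}$ it attains the Nehari level, and so it has least energy among all fully nontrivial solutions. Both endpoints are sharp: for $\beta<-\sqrt{\mu_1\mu_2}$ the Nehari level is $-\infty$, and for each $\beta>\sqrt{\mu_1\mu_2}$ a sign-changing solution may lie below all positive ones. The main tool is an a priori bound for all positive solutions when $\beta>0$.

\section{Introduction}

Let $\Omega\subset\R^4$ be a bounded smooth domain. We are concerned with the system
\begin{equation}\label{sys}
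\begin{cases}
-\Delta u=\lambda_1u+\mu_1u^3+\beta v^2u+\theta_1u\log u^2,& x\in\Omega,\\
-\Delta v=\lambda_2v+\mu_2v^3+\beta u^2v+\theta_2v\log v^2,& x\in\Omega,\\
u=v=0,& x\in\partial\Omega,
\end{cases}
\end{equation}
under the standing assumption
\[
\lambda_i\in\R,\qquad \mu_i>0,\qquad \theta_i>0\qquad(i=1,2).
\]
Its solutions describe standing waves of coupled Schr\"odinger equations with cubic and logarithmic interactions. References to nonlinear optics and Bose--Einstein condensation can be found in \cite{HLSZ}. In dimension four the cubic terms have critical Sobolev growth.

Without the logarithms, \eqref{sys} is a coupled version of the Br\'ezis--Nirenberg problem \cite{BN}. For $0<\lambda_i<\lambda_1(\Omega)$, where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue, Chen and Zou \cite{CZ} obtained a positive least energy solution when $\beta$ is negative, small positive, or large. A gap is unavoidable there. If $\lambda_1=\lambda_2$ and $\mu_1<\mu_2$, testing each equation with the other component excludes positive solutions for $\beta\in[\mu_1,\mu_2]$. The single equation
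\begin{equation}\label{scalar}
-\Delta u=\lambda_iu+\mu_iu^3+\theta_iu\log u^2,\qquad u\in H_0^1(\Omega),
\end{equation}
was studied by Deng, He, Pan and Zhong \cite{DHPZ}, who found a positive ground state for every $\lambda_i\in\R$.

We now fix the terminology. A solution is \emph{fully nontrivial} if neither component vanishes identically, and \emph{positive} if both are positive in $\Omega$. We also write $U=(u_1,u_2)$ for $(u,v)$, and put $\beta_{ii}=\mu_i$, $\beta_{12}=\beta_{21}=\beta$ and
\[
Q(U)=\sum_{i,j}\beta_{ij}u_i^2u_j^2,\quad F_i(U)=u_i\sum_j\beta_{ij}u_j^2,\quad g_i(s)=s(\lambda_i+\theta_i\log s^2),\quad G_i(s)=\int_0^sg_i .
\]
As in \cite{HLSZ}, we use the $C^1$ functional
\[
\cL(U)=\sum_i\int_\Omega\Big(\frac12|\nabla u_i|^2-G_i(u_i^+)\Big)-\frac14\int_\Omega Q(U^+),\qquad U\in\mathcal H:=H_0^1(\Omega)^2,
\]
whose critical points are the nonnegative solutions. The energy of a solution of arbitrary sign is $E(U):=\cL(|u_1|,|u_2|)$. Define
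\[
\cN=\{U\in\mathcal H:\ u_i\not\equiv0,\ \partial_i\cL(U)u_i=0,\ i=1,2\},\qquad \cC_\cN=\inf_\cN\cL,
\]
\[
\cC_+=\inf\{\cL(U):\ U\text{ is a positive solution of \eqref{sys}}\}.
\]
Every fully nontrivial solution satisfies $(|u_1|,|u_2|)\in\cN$, and hence $E(U)\ge\cC_\cN$.

Hajaiej, Liu, Song and Zou \cite[Theorem 1.1]{HLSZ} proved that $\cC_\cN$ is attained by a positive solution if
\[
\beta\in(-\beta_0,0)\cup(0,\beta_1)\cup(\beta_2,+\infty),
\]
for certain constants $0<\beta_0,\beta_1\le\min\{\mu_1,\mu_2\}$ and $\beta_2>\max\{\mu_1,\mu_2\}$. They left the optimal ranges as an open problem \cite[Remark 1.3]{HLSZ}. The later work known to us concerns higher dimensions \cite{HLSZ2} or the single equation (for instance \cite{HP}). Our first result removes every restriction on $\beta$.

\begin{theorem}\label{T1}
For every $\beta\in\R$, system \eqref{sys} has a positive solution $U$ with $\cL(U)=\cC_+$.
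\end{theorem}

The next theorem determines the couplings for which the Nehari level is attained by a positive solution whatever the domain and the parameters $\lambda_i,\theta_i$.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(1)] If $|\beta|\le\sqrt{\mu_1\mu_2}$, then $\cC_\cN$ is attained by a positive solution. This solution has least energy among all fully nontrivial solutions.
\item[(2)] If $\beta<-\sqrt{\mu_1\mu_2}$, then $\cC_\cN=-\infty$.
\item[(3)] For each $\beta>\sqrt{\mu_1\mu_2}$ there are a bounded smooth domain $\Omega$, numbers $\lambda_i\in\R$, $\theta_i>0$, and a fully nontrivial solution $U$ of \eqref{sys} such that $u_1$ changes sign and $\cC_\cN\le E(U)<\cC_+$.
\end{enumerate}
\end{theorem}

For $\beta>\sqrt{\mu_1\mu_2}$, Theorem \ref{T1} rests on the following compactness result. It requires no bound on the energy and no convexity of $\Omega$.

\begin{theorem}\label{T3}
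If $\beta>0$, the nonnegative solutions of \eqref{sys} form a bounded set in $L^\infty(\Omega)^2$.
\end{theorem}

\begin{remark}
The gap $[\mu_1,\mu_2]$ of the case $\theta_i=0$ thus closes as soon as $\theta_1,\theta_2>0$. The logarithm prevents a component of a bounded positive solution from being small, so that Theorem \ref{T3} permits a degree count. To compare with \cite{HLSZ}, note that $\beta_1=\mu/4$ when $\mu_1=\mu_2=\mu$, and that $\beta_2\to\infty$ as $\lambda_1\to+\infty$.
\end{remark}

\begin{remark}
By Theorem \ref{T2}(3), the competitors in Theorem \ref{T1} cannot in general include sign-changing solutions. For $\beta<-\sqrt{\mu_1\mu_2}$ we do not know whether a sign-changing solution can have energy below $\cC_+$.
\end{remark}

\begin{remark}
The energy thresholds of Section \ref{S2} are those of \cite{CZ,HLSZ}, and the test functions come from \cite{BN,DHPZ}. The reduction to a product of spheres follows \cite{CS}, and the use of flow-invariant sets follows \cite{LLW}. Deducing existence from a priori bounds goes back to \cite{FLN,GS}; see \cite{DH} for compactness of critical systems on closed manifolds. We use moving spheres \cite{LZhu} in the small-measure form of \cite{BeN}, with correction terms in the spirit of \cite{ChL,LZ}. The difficulty specific to \eqref{sys} is that the leading part of the logarithmic term cancels along a bubble of width $\eps$. What remains has size $\eps^2|\log\eps|\log|\log\eps|$, and the correction term in Proposition \ref{interior} is designed to detect it.
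\end{remark}

We write $|\cdot|_p$ for the $L^p$ norm and $\|u\|=|\nabla u|_2$. The number $\cS$ is the best constant in $\cS|u|_4^2\le\|u\|^2$, and $C,c$ are positive constants that may change from line to line. We pass to subsequences without relabelling. Section \ref{S2} contains the variational preliminaries. Theorems \ref{T2}, \ref{T3} and \ref{T1} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Preliminary results}\label{S2}

Weak solutions are bounded by the Br\'ezis--Kato argument, and hence belong to $C^2(\overline\Omega)$. By the maximum principle of V\'azquez \cite{V}, each component of a nonnegative solution is either positive or identically zero. We shall often use that $sg_i(s)\le Cs^4$ and $G_i(s)\le Cs^4$, as well as the identities
\begin{align}
\cL(U)-\tfrac12\cL'(U)U&=\frac14\int_\Omega Q(U^+)+\frac12\sum_i\theta_i|u_i^+|_2^2,\label{id1}\\
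\cL(U)-\tfrac14\cL'(U)U&=\frac14\|U\|^2-\frac14\sum_i\int_\Omega(u_i^+)^2\big(\lambda_i-2\theta_i+\theta_i\log(u_i^+)^2\big).\label{id2}
\end{align}
Let $\cL_i$ be the restriction of $\cL$ to the $i$-th component. By \cite{DHPZ} (see also \cite[Proposition 2.3]{HLSZ}), equation \eqref{scalar} has a positive solution $\bar u_i$ of least energy $\cC_i$ among its nontrivial nonnegative solutions, and
\[
0<\cC_i=\max_{t\ge0}\cL_i(t\bar u_i)<\frac{\cS^2}{4\mu_i}.
\]

\subsection{The Nehari set}

\begin{lemma}\label{bounded}
Let $\cL(U_n)\le C$. Assume that $\cL'(U_n)\to0$, or that $\beta\ge-\sqrt{\mu_1\mu_2}$ and $U_n\in\cN$. Then $\{U_n\}$ is bounded in $\mathcal H$.
\end{lemma}

\begin{proof}
By \eqref{id2},
\begin{equation}\label{b1}
\|U_n\|^2\le C+C\int_\Omega|U_n^+|^{5/2}.
\end{equation}
If $\beta\ge-\sqrt{\mu_1\mu_2}$, then $Q\ge0$, and \eqref{id1} gives $|U_n^+|_2^2\le C(1+\|U_n\|)$. The integral in \eqref{b1} is therefore at most $|U_n^+|_2^{3/2}|U_n^+|_4\le C(1+\|U_n\|)^{7/4}$, which suffices.

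If $\beta<-\sqrt{\mu_1\mu_2}$, then $F=(F_1,F_2)$ vanishes only at the origin, so $|F(s)|\ge c|s|^3$. The map $s\mapsto F(s)/|s|^2$ is homogeneous of degree one, and Lipschitz. Testing $\cL'(U_n)$ with $F(U_n^+)/|U_n^+|^2$ and using \eqref{b1}, we obtain
\[
c\int_\Omega|U_n^+|^4\le C+C\|U_n\|^2+C\int_\Omega|U_n^+|^{5/2}\le C+C\int_\Omega|U_n^+|^{5/2}.
\]
Hence $|U_n^+|_4$ is bounded, and \eqref{b1} concludes the proof.
\end{proof}

For $U$ with nonzero components, set $\Phi(U)=\sup_{t_1,t_2\ge0}\cL(t_1u_1,t_2u_2)\in[0,+\infty]$.

\begin{lemma}\label{nehari}
If $|\beta|\le\sqrt{\mu_1\mu_2}$, then $\cC_\cN=\inf\Phi$, and there are $U_n\in\cN$ with $\cL(U_n)\to\cC_\cN$ and $\cL'(U_n)\to0$.
\end{lemma}

\begin{proof}
If some $u_i^+$ vanishes, then $\Phi(U)=+\infty$ and $U\notin\cN$. Otherwise, up to a linear function of $\sigma$, the function $\cL(\sqrt{\sigma_1}u_1,\sqrt{\sigma_2}u_2)$ equals
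\[
-\frac14\sum_{i,j}\beta_{ij}\sigma_i\sigma_j|u_i^+u_j^+|_2^2-\frac12\sum_i\theta_i|u_i^+|_2^2\,\sigma_i\log\sigma_i .
\]
The first sum is a positive semidefinite quadratic form. So the function is strictly concave, tends to $-\infty$ at infinity, and has inward derivative $+\infty$ on the axes. Its only critical point is its maximum, which is interior and depends continuously on $U$. This gives $\cC_\cN=\inf\Phi$. It also shows that $\Phi$ is $C^1$ on the open set where it is finite, with $\partial_i\Phi(U)=t_i\,\partial_i\cL(t_1u_1,t_2u_2)$ at the maximizing $(t_1,t_2)$.

The function $\Phi$ is lower semicontinuous and invariant under the scaling of each component. Ekeland's principle on the product of the unit spheres yields $U_n\in\cN$ with $\cL(U_n)\to\cC_\cN$ and $\|u_{i,n}\|\,\|\partial_i\cL(U_n)\|\to0$. The sequence is bounded by Lemma \ref{bounded}. If $\|u_{i,n}\|$ stays away from zero, then $\partial_i\cL(U_n)\to0$. If $\|u_{i,n}\|\to0$, the same conclusion follows directly from the formula for $\partial_i\cL$.
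\end{proof}

\subsection{Energy estimates}

For $\beta>0$, let $\mathcal A=\max_{s\in\R^2}\big(\frac12\cS|s|^2-\frac14Q(s)\big)$. An elementary computation gives
\begin{equation}\label{A}
\mathcal A=\frac{(l_1+l_2)\cS^2}{4}\quad\text{if }\beta<\min_i\mu_i,\qquad\qquad \mathcal A=\frac{\cS^2}{4\min_i\mu_i}\quad\text{if }\beta\ge\min_i\mu_i,
\end{equation}
where $l_1,l_2>0$ solve $\sum_j\beta_{ij}l_j=1$ for $i=1,2$. For $\beta\le0$ put $\mathcal A=+\infty$. Define
\[
\cC_*=\min\Big\{\cC_1+\frac{\cS^2}{4\mu_2},\ \cC_2+\frac{\cS^2}{4\mu_1},\ \mathcal A\Big\}.
\]

\begin{proposition}\label{estimate}
For every $\beta\in\R$ there is a pair $U^0$ of nonnegative nonzero functions such that $\Phi(U^0)<\cC_*$ and $\cL(t_1u_1^0,t_2u_2^0)\to-\infty$ as $|t|\to\infty$, $t_i\ge0$.
\end{proposition}

\begin{proof}
We claim that for every $K>0$ there is $0\le\phi\in H_0^1(\Omega)$ such that
\begin{equation}\label{phi}
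|\phi|_4=1,\qquad \nu:=|\phi|_2^2\le1/K,\qquad \|\phi\|^2\le\cS+\nu,\qquad \int_\Omega\phi^2\log\phi^2\ge K\nu .
\end{equation}
Assume that $B_{2r}(0)\subset\Omega$ with $r<1$. Let $w$ be the function $\eps/(\eps^2+|x|^2)$, cut off between $B_r$ and $B_{2r}$, and let $L=\log(1/\eps)$. As $\eps\to0$, we have $\|w\|^2/|w|_4^2=\cS+O(\eps^2)$ and $|w|_2^2=2\pi^2\eps^2(L+O(1))$, while $|w|_4$ tends to a positive absolute constant \cite{BN}. Moreover,
\[
\int_{B_r}w^2\log w^2=2\pi^2\eps^2\int_0^{r/\eps}\frac{t^3\,(2L-2\log(1+t^2))}{(1+t^2)^2}\,dt\ge2\pi^2\eps^2\Big(2\log\frac r\eps\,\log\frac1r-CL\Big),
\]
and the annulus contributes at least $-C\eps^2L$. Here $C$ is independent of $r$. Choosing first $r$ and then $\eps$ small, we get \eqref{phi} for $\phi=w/|w|_4$.

For large $K$, \eqref{phi} and $-t^2\log t^2\le1$ imply
\begin{equation}\label{phi2}
\frac12\|t\phi\|^2-\int_\Omega G_i(t\phi)\le\frac12\cS t^2+\nu(C-cKt^2),
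\end{equation}
with $C,c$ independent of $K$. Since $\bar u_1$ is bounded,
\[
\cL(s\bar u_1,t\phi)\le\cL_1(s\bar u_1)+\frac12\cS t^2-\frac14\mu_2t^4+\nu(C+Cs^2t^2-cKt^2).
\]
The right-hand side is at most $C-c(s^4+t^4)$, uniformly for large $K$. So only a fixed square $[0,R]^2$ matters. There the last term is negative unless $t^2\le C/K$, and for such $t$ the right-hand side is at most $\cC_1+O(1/K)$. Hence $\Phi(\bar u_1,\phi)<\cC_1+\cS^2/(4\mu_2)$ for large $K$. The pair $(\phi,\bar u_2)$ is treated in the same way. For $\beta>0$, \eqref{phi2} gives
\[
\cL(t_1\phi,t_2\phi)\le\tfrac12\cS|t|^2-\tfrac14Q(t)+\nu(2C-cK|t|^2),
\]
and the same argument shows that $\Phi(\phi,\phi)<\mathcal A$. We take the pair that corresponds to the smallest of the three numbers defining $\cC_*$.
\end{proof}

\subsection{Palais--Smale sequences}

\begin{proposition}\label{PS}
Let $\beta\le\sqrt{\mu_1\mu_2}$, $\cL(U_n)\to c<\cC_*$ and $\cL'(U_n)\to0$. Assume that $U_n\in\cN$ for all $n$, or that $\inf_{i,n}\|u_{i,n}\|>0$. Then \eqref{sys} has a positive solution $U$ with $\cL(U)\le c$.
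\end{proposition}

\begin{proof}
By Lemma \ref{bounded}, $U_n\rightharpoonup U$, where $U$ is a nonnegative solution. Testing with the negative parts shows that they tend to zero in $\mathcal H$. Put $w_{i,n}=u_{i,n}^+-u_i$, and define
\[
\cS^2k_i=\lim\|w_{i,n}\|^2,\qquad \cS x_i=\lim|w_{i,n}|_4^2,\qquad \cS^2z=\lim|w_{1,n}w_{2,n}|_2^2 .
\]
The integrals involving $g_i$ and $G_i$ converge by compactness. The Br\'ezis--Lieb lemma and the Sobolev and H\"older inequalities give
\begin{equation}\label{split}
c=\cL(U)+\tfrac14\cS^2(k_1+k_2),\qquad x_i\le k_i=\mu_ix_i^2+\beta z,\qquad 0\le z\le x_1x_2 .
\end{equation}
It remains to show that neither $u_i$ vanishes.

Suppose that $u_1=0$. We claim that
\begin{equation}\label{low}
\mu_1x_1+\beta^+x_2\ge1 .
\end{equation}
If $k_1>0$, then $x_1>0$ and \eqref{low} follows from \eqref{split}. If $k_1=0$, then $\|u_{1,n}\|\to0$, so we are in the case $U_n\in\cN$. For $\eta>0$ we have $(u_{2,n}^+)^2\le(1+\eta)w_{2,n}^2+C_\eta$, because $u_2$ is bounded. Since $\theta_1>0$, we also have $\beta^+C_\eta s^2+sg_1(s)\le C'_\eta s^4$. The identity $\partial_1\cL(U_n)u_{1,n}=0$ thus yields
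\[
\|u_{1,n}\|^2\le C''_\eta\|u_{1,n}\|^4+(1+\eta)\beta^+\cS^{-1}|w_{2,n}|_4^2\,\|u_{1,n}\|^2 .
\]
Hence $\beta^+x_2\ge1$, and the claim follows.

Next we show that $k_1+k_2\ge1/\mu_1$. If $\mu_1x_1\ge1$, then already $k_1\ge1/\mu_1$; this is always the case when $\beta\le0$. Otherwise $\beta>0$. Using $\beta z\ge x_1-\mu_1x_1^2$, \eqref{low} and $\beta^2\le\mu_1\mu_2$, we find
\[
k_1+k_2\ge2x_1-\mu_1x_1^2+\mu_2x_2^2\ge2x_1-\mu_1x_1^2+\frac{(1-\mu_1x_1)^2}{\mu_1}=\frac1{\mu_1}.
\]
If $u_2\ne0$, this gives $c\ge\cC_2+\cS^2/(4\mu_1)$, a contradiction. The case $u_1\neq0=u_2$ is symmetric.

If $U=0$, the above inequalities hold for both indices. For $\beta\le0$ we get $c\ge\frac14\cS^2(\mu_1^{-1}+\mu_2^{-1})>\cC_*$. For $\beta\ge\min_i\mu_i$ we get $c\ge\mathcal A$ by \eqref{A}. For $0<\beta<\min_i\mu_i$,
\[
k_1+k_2\ge x_1+x_2=l_1(\mu_1x_1+\beta x_2)+l_2(\beta x_1+\mu_2x_2)\ge l_1+l_2,
\]
so again $c\ge\mathcal A$. Each case contradicts $c<\cC_*$.
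\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

\begin{proof}[\bf Proof of (1)]
By Lemma \ref{nehari} and Proposition \ref{estimate}, there is a Palais--Smale sequence in $\cN$ at the level $\cC_\cN<\cC_*$. Proposition \ref{PS} gives a positive solution with $\cL(U)\le\cC_\cN$. Equality holds because $U\in\cN$.
\end{proof}

\begin{proof}[\bf Proof of (2)]
Take nonnegative nonzero functions $\xi_0,\xi_1,\xi_2\in C_c^\infty(\Omega)$ with disjoint supports, and let $u_i=T\mu_i^{-1/4}\xi_0+s_i\xi_i$. The number $\partial_i\cL(U)u_i$ depends only on $T$ and $s_i$. It tends to $-\infty$ as $s_i\to\infty$, and at $s_i=0$ it equals
\[
\Big(\frac{|\beta|}{\sqrt{\mu_1\mu_2}}-1\Big)|\xi_0|_4^4\,T^4+O(T^2\log T),
\]
which is positive for large $T$. So we can choose $s_1,s_2>0$ with $U\in\cN$. On the right-hand side of \eqref{id2}, the supports of $\xi_1$ and $\xi_2$ contribute an amount bounded above independently of $s_1,s_2$. The support of $\xi_0$ contributes at most $CT^2-cT^2\log T$. Now let $T\to\infty$.
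\end{proof}

\begin{proof}[\bf Proof of (3)]
{\bf Step 1. Choice of $\Omega$ and $\lambda_i$.}
Let $\Omega$ be a smooth dumbbell, symmetric under $x_1\mapsto-x_1$, which shrinks to two disjoint unit balls joined by a segment. Let $\psi>0$ be its first eigenfunction. Let $\varphi$ be the first eigenfunction among functions odd in $x_1$; its eigenvalue $\Lambda>\lambda_1(\Omega)$ is simple in that class. Normalize by $|\varphi|_4=|\psi|_4=1$. As the neck shrinks, both $\psi$ and $|\varphi|$ converge in $H^1(\R^4)$ to the same multiple of the sum of the first eigenfunctions of the two balls. Thus $|\varphi\psi|_2\to1$, and we fix $\Omega$ so that $\gamma:=\beta|\varphi\psi|_2^2/\sqrt{\mu_1\mu_2}>1$.

For small $\delta>0$ put
\[
\lambda_1=\Lambda-\delta\sqrt{\mu_1}\,|\varphi|_2^{-2},\qquad \lambda_2=\lambda_1(\Omega)-\delta\sqrt{\mu_2}\,|\psi|_2^{-2}.
\]
Let $s_i$ be the infimum of $\|w\|^2-\lambda_i|w|_2^2$ subject to $|w|_4=1$, taken over odd functions if $i=1$ and over all functions if $i=2$. As $\delta\to0$, almost minimizers converge to $\pm\varphi$ and $\pm\psi$, by the spectral gap. Therefore $s_i=(1+o(1))\delta\sqrt{\mu_i}$.

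Write $E_\theta$ for the energy when $\theta_1=\theta_2=\theta\ge0$. For $U^0=(\mu_1^{-1/4}\varphi,\mu_2^{-1/4}\psi)$ we have $\max_tE_0(tU^0)=\delta^2/(2+2\gamma)$. Since $\gamma>1$, we can fix $\delta$ and $m$ such that $\lambda_1>\lambda_1(\Omega)$ and
\[
\max_tE_0(tU^0)<m<\min\Big\{\frac{s_1^2}{4\mu_1},\ \frac{s_2^2}{4\mu_2},\ \frac{\cS^2}{4\bar\mu}\Big\},\qquad\bar\mu:=\max\{\mu_1,\mu_2,\beta\}.
\]
The splitting \eqref{split} holds for bounded Palais--Smale sequences of $E_\theta$, and it gives $k_1+k_2\le\bar\mu(k_1+k_2)^2$. Critical points have nonnegative energy. Hence such sequences are relatively compact at levels $c\le m$.

{\bf Step 2. A sign-changing solution.}
Restrict $E_\theta$ to pairs with $u_1$ odd and $u_2$ even in $x_1$. For small $\theta>0$ it has the mountain pass geometry, with level below $m$. Its Palais--Smale sequences are bounded as in Lemma \ref{bounded}. By symmetric criticality we obtain a solution $U$ with $0<E_\theta(U)<m$. If $u_i$ were its only nonzero component, we would have $s_i|u_i|_4^2\le(\mu_i+\theta)|u_i|_4^4$. For small $\theta$ this gives
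\[
E_\theta(U)\ge\frac{\mu_i}4|u_i|_4^4\ge\frac{\mu_is_i^2}{4(\mu_i+\theta)^2}>m .
\]
So $U$ is fully nontrivial, and the odd function $u_1$ changes sign.

{\bf Step 3. For small $\theta$, positive solutions have energy greater than $m$.}
Otherwise there are $\theta_n\to0$ and positive solutions $U_n$ with $E_{\theta_n}(U_n)\le m$. They are bounded in $L^4$ by \eqref{id1}, and hence in $\mathcal H$. They form a Palais--Smale sequence of $E_0$, so they converge to a nonnegative solution $U$ with $\theta=0$. From $-\Delta u_1\ge\lambda_1u_1$ and $\lambda_1>\lambda_1(\Omega)$ we get $u_1=0$. The second equation gives $s_2\le(\mu_2+\theta_n)|u_{2,n}|_4^2+\beta|u_{1,n}|_4^2$. Hence $\liminf E_{\theta_n}(U_n)\ge s_2^2/(4\mu_2)>m$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

In this section $\beta>0$, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Fix a nonnegative nonzero function $\chi\in C_c^\infty(\Omega)$. For use in Section \ref{S5}, we consider the more general problem
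\begin{equation}\label{Pt}
-\Delta u_i=F_i(U)+g_i(u_i)+t_i\chi,\quad u_i\ge0\quad\text{in }\Omega,\qquad U=0\quad\text{on }\partial\Omega .
\end{equation}
Theorem \ref{T3} is the case $t_*=0$ of the following statement.

\begin{proposition}\label{apriori}
For each $t_*\ge0$, the solutions of \eqref{Pt} with $t\in[0,t_*]^2$ are bounded in $L^\infty(\Omega)^2$.
\end{proposition}

The scaling $V(y)=rU(x_0+ry)$ preserves $F_i$, and replaces $t_i\chi$ by $r^3t_i\chi$ and $g_i$ by
\[
g_i^r(s)=r^2s\big(\lambda_i+\theta_i\log(s^2/r^2)\big).
\]
Let $0<r,\sigma\le\frac12$. Estimating $g_i^r$ on $[0,\sigma]$ and its derivative on $[\sigma,1/\sigma]$, we get
\begin{equation}\label{g}
\begin{aligned}
|g_i^r(s)-g_i^r(s')|&\le Cr^2\log\frac1{r\sigma}\,\big(|s-s'|+\sigma\big)&&\text{for }s,s'\in[0,1/\sigma],\\
g_i^r(s)&\ge-Cr^2\log\frac1{r\sigma}\,(s+\sigma)&&\text{for }s\ge0 .
\end{aligned}
\end{equation}
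Each $F_i$ and its first derivatives are nondecreasing in both variables on $[0,\infty)^2$. Therefore
\begin{equation}\label{F}
F_i(s)-F_i(s')\le\sum_j\partial_jF_i(s)\,(s_j-s_j')^+\qquad\text{for }s,s'\in[0,\infty)^2 .
\end{equation}

\subsection{Moving spheres and planes}

Consider one or two equations with right-hand sides $H_i(s)=s_i\sum_jb_{ij}s_j^2+h_i(s_i)$, where $b_{ij}\ge0$ and $h_i$ is $0$ or $g_i^r$. We call $(D,\Psi,V)$ a \emph{comparison triple} if $D$ is a bounded open set and the following conditions hold.
\begin{itemize}
\item $\Psi\in C^2(D)$ is bounded, and $-\Delta\psi_i\le H_i(\Psi^+)$ where $\psi_i>0$.
\item Outside a finite subset of $D$, each $v_i$ is positive, of class $C^2$, and $-\Delta v_i\ge H_i(V)$.
\item $\limsup_{y\to\partial D}(\psi_i-v_i)\le0$.
\end{itemize}
The triple is \emph{strict} if the differential inequalities for $\Psi$ are strict, or if $D$ is connected and $h_i=0$, $\psi_i\not\equiv v_i$ for all $i$.

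Put $w_i=(\psi_i-v_i)^+$, and let $\Lambda\ge0$ be an upper bound for all $h_i'$ on $(0,\sup\psi_i]$. As in \eqref{F}, on $\{w_i>0\}$ we have $-\Delta w_i\le C|\Psi^+|^2\sum_jw_j+\Lambda w_i$. Test this with $(w_i-\delta)^+$ and let $\delta\to0$. The exceptional points are removed by a cutoff, since $w_i$ is bounded. We obtain $w_i\in H_0^1(D)$ and
\begin{equation}\label{comp}
\sum_i\int_D|\nabla w_i|^2\le\int_D\big(C|\Psi^+|^2+\Lambda\big)\sum_iw_i^2,
\end{equation}
where $C$ depends only on the $b_{ij}$.

\begin{lemma}\label{sweep}
Let $(D_\rho,\Psi_\rho,V_\rho)$, $\rho\in[\rho_0,\rho_1]$, be strict comparison triples with $D_\rho$ and $\Psi_\rho$ uniformly bounded. Assume that, as $\rho\to\bar\rho$, we have $1_{D_\rho}\to1_{D_{\bar\rho}}$ a.e.\ and $\Psi_\rho-V_\rho\to\Psi_{\bar\rho}-V_{\bar\rho}$ a.e.\ in $D_{\bar\rho}$. If $\Psi_\rho\le V_\rho$ in $D_\rho$ for $\rho=\rho_0$, then the same holds for every $\rho$.
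\end{lemma}

\begin{proof}
The set of $\rho$ for which the inequality holds is closed. Let $\bar\rho$ belong to it. At an interior contact point $\psi_i=v_i$, a strict differential inequality would give $\Delta(v_i-\psi_i)<0$ at a minimum. In the other strict case, $v_i-\psi_i$ is nonnegative, superharmonic and not identically zero. Either way, $\psi_i<v_i$ a.e.\ in $D_{\bar\rho}$. Hence the measure of $\{w_i>0\}$ tends to zero as $\rho\to\bar\rho$. By \eqref{comp} and the Sobolev inequality, $w_i=0$ for $\rho$ near $\bar\rho$. So the set is also open.
\end{proof}

The Kelvin transform of $v$ is $v^{z,\rho}(y)=\kappa\,v(z+\kappa(y-z))$, where $\kappa=\rho^2/|y-z|^2$. It satisfies $\Delta v^{z,\rho}(y)=\kappa^3(\Delta v)(z+\kappa(y-z))$. Let $\HH=\{y=(y',y_4):y_4>0\}$.

\begin{lemma}\label{half}
Let $\Sigma\subset\{y_4\ge1\}$ be locally finite. Let $W_i\in C^2(\HH\setminus\Sigma)\cap C^1(\overline\HH\setminus\Sigma)$ vanish on $\partial\HH$, and satisfy $W_i>0$ and $-\Delta W_i=W_i\sum_jb_{ij}W_j^2$ in $\HH\setminus\Sigma$.
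\begin{enumerate}
\item[(1)] If $\Sigma=\emptyset$, then $b_{ii}=0$ for all $i$.
\item[(2)] Suppose that $\{y'\}\times[0,2]$ does not meet $\Sigma$. If $0\le s\le s'$ and $s+s'\le2$, then the mean value of $\partial_4W_i(y',\cdot)$ over $[s,s']$ is positive. For $s=s'$ this means the value at $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_4<0$. Apply Lemma \ref{sweep} to $(B_\rho(z)\cap\HH,\,W,\,W^{z,\rho})$, starting from the empty cap. These triples are strict, because $W_i=0<W_i^{z,\rho}$ on the flat part of the boundary. Thus
\begin{equation}\label{cap}
W\le W^{z,\rho}\quad\text{in }B_\rho(z)\cap\HH,\qquad\text{whenever }\overline{B_\rho(z)}\cap\Sigma=\emptyset .
\end{equation}

(1) Differentiating \eqref{cap} at the sphere gives $W_i+(y-z)\cdot\nabla W_i\ge0$ for all $y\in\HH$ and all $z$ with $z_4<0$. As $z'$ is arbitrary, $W_i$ depends only on $y_4$. It is positive and concave on $(0,\infty)$, and hence nondecreasing. This is incompatible with $W_i''\le-b_{ii}W_i^3$ unless $b_{ii}=0$.

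(2) Let $0<\rho<1$. Use \eqref{cap} with center $(y',-T)$ and radius $T+\rho$, and let $T\to\infty$. We find that $W_i(y',2\rho-y_4)-W_i(y)\ge0$ in the slab $0<y_4<\rho$, away from the reflection of $\Sigma$. By continuity this also holds for $\rho=1$. The difference is superharmonic there and positive on $y_4=0$, so it is positive. Hopf's lemma gives $\partial_4W_i>0$ on $\{y_4=\rho\}\setminus\Sigma$, and also on $\partial\HH$.
\end{proof}

\subsection{Blow-up away from the boundary}

From now on, $U_n$ are solutions of \eqref{Pt} with $t_n\in[0,t_*]^2$. Let $\omega(y)=(1+|y|^2)^{-1}$, so that $-\Delta\omega=8\omega^3$.

We use the following classification, valid for $\beta>0$. Every nonnegative nonzero classical solution of $-\Delta W_i=F_i(W)$ in $\R^4$ is, up to translation and scaling, of the form $a\omega$ with $a\in[0,\infty)^2\setminus\{0\}$. In particular $F_i(a)=8a_i$. This is due to \cite{CGS} if one component vanishes, and to \cite{GL,CLi} otherwise; see also \cite[Theorem A]{CLin}.

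We call $(x_n,\eps_n)$ a \emph{bubble of amplitude $a$} if
\[
\eps_n\to0,\qquad d(x_n)/\eps_n\to\infty,\qquad \eps_nU_n(x_n+\eps_n\,\cdot)\to a\omega\quad\text{in }C^1_{\rm loc}(\R^4).
\]

\begin{lemma}\label{bubble}
Let $z_n\in\Omega$, $0<r_n\le1$ and $r_n|U_n(z_n)|\to\infty$. Along a subsequence there is a bubble with $|x_n-z_n|\le2r_n$ and $\eps_n|U_n(z_n)|\le C$.
\end{lemma}

\begin{proof}
Let $x_n'$ maximize $(r_n-|x-z_n|)|U_n(x)|$, and put $\eps_n'=1/|U_n(x_n')|\le1/|U_n(z_n)|$. The functions $\eps_n'|U_n(x_n'+\eps_n'\,\cdot)|$, extended by zero, are bounded by $2$ on balls with radii tending to infinity. By \eqref{g} and elliptic estimates, the rescaled solutions converge to a nonzero nonnegative solution of $-\Delta W_i=F_i(W)$. The limit lives in $\R^4$, or in a half-space with zero boundary values. Lemma \ref{half}(1), applied to the nonzero components, excludes the half-space. It remains to adjust the center and the scale according to the classification.
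\end{proof}

\begin{proposition}\label{interior}
Let $(x_n,\eps_n)$ be a bubble of amplitude $a$.
\begin{enumerate}
\item[(1)] We have $d(x_n)^2\log(1/\eps_n)\to0$.
\item[(2)] Let $r_n\le d(x_n)$ and $r_n/\eps_n\to\infty$. Along a subsequence there is an index $i$ with $a_i>0$ and
\[
\min_{\partial B_{r_n}(x_n)}u_{i,n}\le5a_i\eps_nr_n^{-2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the index $n$. Put $L=\log(1/\eps)$, $\bar r=L^{-1/2}(\log L)^{-1/3}$ and $V(y)=\eps U(x+\eps y)$. Take $r\le\min\{d(x),\bar r\}$ with $R:=r/\eps\to\infty$. We shall derive a contradiction from each of the assumptions
\begin{equation}\label{alt}
r=\bar r,\qquad\text{or}\qquad v_i>5a_iR^{-2}\ \text{ on }\partial B_R\ \text{ for all $i$ with }a_i>0 .
\end{equation}
The first contradiction shows that $d(x)<\bar r$ for large $n$, which proves (1). The second then proves (2). With $\tau=\eps^2L$, we have
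\begin{equation}\label{tau}
\tau R^2=r^2L\le(\log L)^{-2/3}\to0 .
\end{equation}

{\bf Step 1. Three cases.}
We may assume that $a_1>0$ and that one of the following holds for all $n$:
\[
\text{(i) }a_2>0;\qquad\text{(ii) }a_2=0,\ \max_{\overline B_2}v_2>\eps;\qquad\text{(iii) }a_2=0,\ \max_{\overline B_2}v_2\le\eps .
\]
In case (ii), \eqref{g} gives $|\Delta v_2|\le C(v_2+\eps^2)$ on compact sets. By Harnack's inequality, $v_2/\max_{\overline B_2}v_2$ converges to a positive solution of $-\Delta\phi=\beta a_1^2\omega^2\phi$ in $\R^4$. Therefore $\int|\nabla\xi|^2\ge\beta a_1^2\int\omega^2\xi^2$ for all $\xi\in\mathcal D^{1,2}(\R^4)$. Taking $\xi=\omega$, we obtain
\begin{equation}\label{stable}
\beta a_1^2\le8\qquad\text{in case (ii)}.
\end{equation}
In cases (i) and (ii) we compare both components, with $H_i=F_i+g_i^\eps$. In case (iii) we compare only the first one, with $H_1(s)=\mu_1s^3+g_1^\eps(s)$. In every case the compared components of $V$ are positive and satisfy $-\Delta v_i\ge H_i(V)$.

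{\bf Step 2. Comparison functions.}
Let $\rho\in[\rho_0,2]$, where $\rho_0>0$ will be fixed in Step 4. Constants may depend on $\rho_0$. On $D_\rho=\{\rho<|y|<R\}$ write $v^\rho=v^{0,\rho}$, $\kappa=\rho^2/|y|^2$ and $\ell=\log(|y|/\rho)$. Note that $0\le\ell\le L$ for large $n$, and that $\omega^\rho=\rho^2/(\rho^4+|y|^2)$. Set
\[
\Gamma=\eps^2\ell(L-\ell),\qquad P(s)=\frac1{Ls^2}+\frac1{s^3}+\frac1{R^2}.
\]
Then $\Delta(\rho^2\Gamma)=\eps^2\kappa(2L-4\ell-2)$ and $\int_\rho^RsP(s)\,ds\le C$. Define the radial functions
\[
p(y)=\frac12\int_\rho^{|y|}s\Big(1-\frac{s^2}{|y|^2}\Big)P(s)\,ds,\qquad
\zeta(y)=\omega^\rho(y)\int_\rho^{|y|}\frac{J(s)\,ds}{s^3\,\omega^\rho(s)^2},
\]
where $J(s)=1+\int_s^R\sigma^3\omega^\rho(\sigma)P(\sigma)\,d\sigma\in[1,C]$. They vanish on $\partial B_\rho$ and satisfy
\begin{equation}\label{pz}
\Delta p=P,\qquad\Delta\zeta+8(\omega^\rho)^2\zeta=-P,\qquad0\le p,\zeta\le C,\qquad\zeta\ge c\ \text{ on }\partial B_R .
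\end{equation}
For $\eta\in(0,1]$ and each compared component, put
\[
\psi_i=v_i^\rho-\theta_i\rho^2v_i(0)\Gamma-e_i,\qquad
e_i=\begin{cases}-\eta R^{-2}p&\text{if }a_i>0,\\ R^{-2}\zeta&\text{if }a_i=0.\end{cases}
\]

{\bf Step 3. The differential inequality.}
Denote by $\cE$ any quantity that is $o(1)R^{-2}P(|y|)$, uniformly in $\rho$, $\eta$ and $y\in D_\rho$. By \eqref{tau}, the quantities $\tau|y|^{-3}$, $\eps^2|y|^{-2}$ and $\tau R^{-2}$ are of this type. So is $\tau\Gamma$. Indeed, if $|y|\le\eps^{-1}L^{-3/2}$, then $\Gamma\le\eps^2L^2\le P$. For larger $|y|$ we have $L-\ell\le2\log L$, and hence
\[
\tau\Gamma\le2\tau^2\log L\le2(\log L)^{-1/3}R^{-4}.
\]

The point $\kappa y$ lies in $B_2$, where $V$ is bounded in $C^1$. It follows that
\[
-\Delta v_i^\rho=F_i(V^\rho)+O(\tau|y|^{-6})=F_i(V^\rho)+\cE .
\]
It also follows that $v_i(\kappa y)=v_i(0)+O(1/|y|)$, and that $v_i\log v_i^2$ is bounded at $\kappa y$. Since $\log\kappa=-2\ell$, we get
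\[
g_i^\eps(v_i^\rho)=\theta_i\eps^2\kappa\,v_i(0)(2L-4\ell)+O\big(\eps^2|y|^{-2}+\tau|y|^{-3}\big)=\Delta\big(\theta_i\rho^2v_i(0)\Gamma\big)+\cE .
\]
Where $\psi_i>0$, \eqref{g} with $\sigma=\eps^2\le R^{-2}$ gives
\[
|g_i^\eps(v_i^\rho)-g_i^\eps(\psi_i)|\le C\tau(\Gamma+R^{-2})=\cE .
\]
For the cubic terms we use \eqref{F}, together with
\[
\partial_jF_i(V^\rho)\le C|y|^{-4},\qquad(v_j^\rho-\psi_j^+)^+\le C\tau\ell+e_j^+,\qquad\tau\ell|y|^{-4}=\cE .
\]
In case (iii) the discarded term is $\beta v_1^\rho(v_2^\rho)^2\le C\eps^2|y|^{-6}=\cE$. Altogether, on $\{\psi_i>0\}$,
\begin{equation}\label{ineq}
-\Delta\psi_i\le H_i(\Psi^+)+\Delta e_i+\partial_2F_i(V^\rho)\,e_2^++\cE ,
\end{equation}
where the term containing $e_2^+$ is present only in case (ii). In that case, by \eqref{stable},
\[
\partial_2F_1(V^\rho)=o(1)|y|^{-4},\qquad\partial_2F_2(V^\rho)\le8(\omega^\rho)^2+o(1)|y|^{-4}.
\]
By \eqref{pz}, the right-hand side of \eqref{ineq} is therefore at most $H_i(\Psi^+)-\eta R^{-2}P+\cE$ in all cases. We choose $\eta=\eta_n\to0$ slowly enough to absorb $\cE$. Then $-\Delta\psi_i<H_i(\Psi^+)$ on $\{\psi_i>0\}$.

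{\bf Step 4. Conclusion.}
On $\partial B_\rho$ we have $\psi_i=v_i$. On $\partial B_R$ we have $\psi_2\le(o(1)-c)R^{-2}<0$ in case (ii), while for $a_i>0$,
\[
R^2\psi_i\le4a_i+o(1)-cR^2\Gamma .
\]
If $r=\bar r$, then on $\partial B_R$ we have $\ell=(1+o(1))L$ and $L-\ell\ge\frac12\log L$. Hence $R^2\Gamma\ge\frac13(\log L)^{1/3}\to\infty$, and $\psi_i<0$. Under either assumption in \eqref{alt}, we conclude that $(D_\rho,\Psi,V)$ is a strict comparison triple for all $\rho\in[\rho_0,2]$.

At $\rho=\rho_0$ we have $|\Psi^+|\le C_0\rho_0^2|y|^{-2}+CR^{-2}$, with $C_0$ independent of $\rho_0$. We may also take $\Lambda\le C\tau=o(R^{-2})$. If $\rho_0$ is small, the weight in \eqref{comp} is at most $\frac12|y|^{-2}$ for large $n$. Hardy's inequality $\int w^2|y|^{-2}\le\int|\nabla w|^2$ then gives $\Psi\le V$ at $\rho=\rho_0$. By Lemma \ref{sweep}, the same holds at $\rho=2$. Letting $n\to\infty$ at a point with $|y|=3$, we obtain $\frac4{25}a_1\le\frac1{10}a_1$, which is absurd.
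\end{proof}

\subsection{Blow-up near the boundary}

\begin{proof}[\bf Proof of Proposition \ref{apriori}]
Suppose that $|U_n|_\infty\to\infty$. By Lemma \ref{bubble} there is a bubble. By Proposition \ref{interior}(1), its centers satisfy $d(x_n)\to0$ and $d(x_n)|U_n(x_n)|\to\infty$.

{\bf Step 1. The blow-up point closest to the boundary.}
For $K\in\mathbb N$ and large $n$, let
\[
d_n(K)=\min\{d(x):\ d(x)|U_n(x)|\ge K\}.
\]
These numbers are positive, nondecreasing in $K$, and tend to zero as $n\to\infty$. We may assume that $d_n(K)/d_n(1)\to h(K)\in[1,\infty]$ for each $K$. Put $h=\sup_Kh(K)$. If $h=\infty$, let $K_n=1$. Otherwise let $K_n\to\infty$ so slowly that $d_n(K_n)/d_n(1)\to h$.

Set $d_n=d_n(K_n)\to0$, and let $z_n$ attain this minimum. After a rigid motion, the boundary point nearest to $z_n$ is the origin and $z_n=d_ne$, where $e=(0,0,0,1)$. The functions $V_n(y)=d_nU_n(d_ny)$ are defined on domains $\Omega_n$ that converge to $\HH$ locally in $C^2$, and $|V_n(e)|\ge K_n$. On each compact set the term involving $\chi$ vanishes for large $n$.

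By a diagonal argument there is a closed set $\Sigma\subset\overline\HH$ with two properties. The sequence $V_n$ is locally bounded outside $\Sigma$, and every $y\in\Sigma$ is the limit of points $y_n$ with $|V_n(y_n)|\to\infty$. For such $y_n$, apply Lemma \ref{bubble} at $d_ny_n$ with $r_n=d_n|V_n(y_n)|^{-1/2}$. We get a bubble with
\[
x_n/d_n\to y,\qquad\delta_n:=\eps_n/d_n\le C/|V_n(y_n)| .
\]
For each $K$ we have $d(x_n)\ge d_n(K)$ for large $n$.

If $h=\infty$, this forces $\Sigma=\emptyset$. Then $V_n$ converges to a nonzero solution in $\HH$, contrary to Lemma \ref{half}(1). So $h<\infty$, and therefore
\[
e\in\Sigma\subset\{y_4\ge1\}.
\]
By Proposition \ref{interior}(1), every bubble obtained as above satisfies
\begin{equation}\label{dlog}
d_n^2\log(1/\eps_n)\to0 .
\end{equation}
We omit the index $n$ where possible.

{\bf Step 2. The set $\Sigma$ is locally finite.}
Let $y^0\in\Sigma$, and let $y^1,\dots,y^N$ be distinct points of $\Sigma\cap B_{1/8}(y^0)$. Choose corresponding bubbles, with rescaled centers $y_n^j\to y^j$, rescaled widths $\delta^j$ and amplitudes $a^j$. Proposition \ref{interior}(2) with $r_n=d_n/2$ gives indices $i(j)$ such that
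\begin{equation}\label{upper}
\min_{\partial B_{1/2}(y_n^j)}v_{i(j)}\le20A_j,\qquad A_j:=a^j_{i(j)}\delta^j>0 .
\end{equation}
Let $\sigma=\min_j(\delta^j)^2$, so that $\sigma=o(A_j)$ for every $j$. By \eqref{g} and \eqref{dlog},
\[
(-\Delta+1)(v_i+\sigma)\ge F_i(V)\qquad\text{in }B_{9/10}(y^0).
\]
The integral of $F_{i(j)}(V)$ over $B_{\delta^j}(y_n^j)$ equals $(8\int_{B_1}\omega^3+o(1))A_j$. The Green function of $-\Delta+1$ in $B_{9/10}(y^0)$ is bounded below when both of its arguments lie in $B_{3/4}(y^0)$. Hence
\[
v_i+\sigma\ge c_0\sum_{j:\,i(j)=i}A_j\qquad\text{in }B_{3/4}(y^0),
\]
with an absolute constant $c_0>0$. Compare this with \eqref{upper} for the smallest $A_j$ in the sum. The sum has at most $21/c_0$ terms, so $N\le42/c_0$.

{\bf Step 3. Normalized limits.}
Let $M=\max_{\overline B_5\cap\overline\Omega_n}|V|\to\infty$. Applying \eqref{dlog} to a bubble associated with the maximum points gives $d_n^2\log(M/d_n)\to0$. Put
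\[
\eta=M^{-21},\qquad m_i=v_i(e/2)+M\eta .
\]
The numbers $m_i$ are bounded, and we may assume that $m_i\to\bar m_i\ge0$. By \eqref{g} with $\sigma=\eta$, we have $(-\Delta+1)(v_i+\eta)\ge0$ on compact sets. On compact sets that avoid $\Sigma$, we also have
\[
|g_i^{d_n}(v_i)|\le o(1)(v_i+\eta),\qquad|\Delta v_i|\le C(v_i+\eta).
\]
By Harnack's inequality, $v_i/m_i$ is locally bounded in $\HH\setminus\Sigma$. Near $\partial\HH$, Harnack chains give $v_i/m_i\le C\operatorname{dist}(\cdot,\partial\Omega_n)^{-q}$ for some $q$. So $v_i/m_i$ is locally bounded in $L^p$ for small $p>0$, and the local maximum principle at the boundary \cite[Theorem 9.26]{GT} bounds it in $L^\infty$.

Consequently $v_i/m_i\to W_i$ locally in $C^1$, up to the boundary, outside $\Sigma$. The limit vanishes on $\partial\HH$ and solves
\[
-\Delta W_i=W_i\sum_j\beta_{ij}\bar m_j^2W_j^2\qquad\text{in }\HH\setminus\Sigma .
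\]
Each $W_i$ is positive or identically zero. Let $I$ be the set of indices with $W_i>0$.

If $i\notin I$, then $m_i\le2M^{-20}$. By the weak Harnack inequality, the integral of $v_i$ over a compact subset of $\HH$ is $O(M^{-20})$. Moreover $-\Delta v_i\le CM^2v_i$ in $B_5\cap\Omega_n$. Near the points of $\Sigma$ we apply the local maximum principle on balls of radius $1/M$, and elsewhere we use $v_i\le Cm_i$. This yields
\begin{equation}\label{small}
v_i\le CM^{-16}\quad\text{in }B_4\cap\Omega_n\qquad(i\notin I).
\end{equation}
In particular $I\neq\emptyset$. For $i\in I$ we have
\begin{equation}\label{lower}
v_i\ge c\,m_i\operatorname{dist}(\cdot,\partial\Omega_n)\quad\text{in }B_4\cap\Omega_n .
\end{equation}
Near the boundary this follows from the $C^1$ convergence and Hopf's lemma. Elsewhere it follows from the weak Harnack inequality for $v_i+\eta$, since $\eta=o(m_i)$.

{\bf Step 4. Moving a plane past $e$.}
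By Step 2, we can choose $r_0\in(0,1)$ such that $\Sigma$ does not meet $\{|y'|=r_0,\ y_4\le3\}$. Put
\[
D_\rho=\{y\in\Omega_n:\ |y'|<r_0,\ -1<y_4<\rho\},\qquad y^\rho=(y',2\rho-y_4).
\]
Lemma \ref{half}(2), applied to $(W_i)_{i\in I}$, gives positive mean values of $\partial_4W_i$ for a compact family of vertical segments in $\{|y'|=r_0\}$. By continuity and the $C^1$ convergence, there is $\delta_0\in(0,\frac14)$ such that, for large $n$, for $\rho\le1+\delta_0$ and for $i\in I$,
\begin{equation}\label{bdry}
v_i(y^\rho)-v_i(y)\ge c\,m_i(\rho-y_4)
\end{equation}
on the lateral boundary of $D_\rho$. On $\partial\Omega_n\cap\overline D_\rho$ the same inequality follows from \eqref{lower}. It is trivial on $\{y_4=\rho\}$.

For $i\in I$, define
\[
\psi_i=v_i+\eta(\rho-y_4)^2,\qquad H_i(s)=s_i\sum_{j\in I}\beta_{ij}s_j^2+g_i^{d_n}(s_i).
\]
Since $m_i\ge M\eta$, \eqref{bdry} gives $\psi_i(y)\le v_i(y^\rho)$ on $\partial D_\rho$. The functions $y\mapsto v_i(y^\rho)$ are supersolutions for $H$. By \eqref{small}, the coupling term omitted from $H_i$ is $O(M^{-31})=o(\eta)$. By \eqref{g}, $|g_i^{d_n}(\psi_i)-g_i^{d_n}(v_i)|=o(\eta)$. Thus
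\[
-\Delta\psi_i\le H_i(\Psi)+o(\eta)-2\eta<H_i(\Psi).
\]
Lemma \ref{sweep}, started at $\rho=-\frac12$ where $D_\rho$ is empty, shows that $v_i(y)\le v_i(y^\rho)$ in $D_\rho$ for all $\rho\le1+\delta_0$. So $v_i$ is nondecreasing in $y_4$ in $D_{1+\delta_0}$.

Finally, choose $s_0\in(1,1+\delta_0)$ such that the disc $\{|y'|\le r_0,\ y_4=s_0\}$ avoids $\Sigma$. The functions $v_i$, $i\in I$, are bounded on this disc uniformly in $n$, and therefore also below it. Together with \eqref{small}, this bounds $V_n$ near $e$. This contradicts $e\in\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

For $|\beta|\le\sqrt{\mu_1\mu_2}$, the result is contained in Theorem \ref{T2}(1). Two cases remain.

\begin{proof}[\bf Proof for $\beta>\sqrt{\mu_1\mu_2}$]
On $C(\overline\Omega)^2$ consider the compact map
\[
\mathcal K_t(U)=\Big((-\Delta)^{-1}\big(F_i(U^+)+g_i(u_i^+)+t_i\chi\big)\Big)_{i=1,2}.
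\]
For $t_1,t_2\ge0$, its fixed points are the solutions of \eqref{Pt}. On $[0,\infty)^2$ we have $F_i(s)+g_i(s_i)\ge\lambda_1(\Omega)s_i-C$. Testing with the first eigenfunction, we find $t_*>0$ such that there is no solution if $t_1=t_*$ or $t_2=t_*$.

By Proposition \ref{apriori}, there is $R$ such that all solutions with $t\in[0,t_*]^2$ satisfy $|u_i|_\infty<R$. Choose $\rho\in(0,R)$ with
\[
(\mu_i+\beta)R^2+\lambda_i+\theta_i\log\rho^2<0,\qquad i=1,2 .
\]
If a solution has $t_i=0$ and $|u_i|_\infty\le\rho$, then $u_i$ is subharmonic, so $u_i=0$.

Let $\deg(r_1,r_2)$ be the Leray--Schauder degree of $\mathrm{Id}-\mathcal K_0$ on the box $\{|u_1|_\infty<r_1,\ |u_2|_\infty<r_2\}$. The homotopy $t=(t_1,0)$, $0\le t_1\le t_*$, is admissible on the boxes $(R,R)$ and $(R,\rho)$. Therefore $\deg(R,R)=\deg(R,\rho)=0$. In the same way, $\deg(\rho,R)=0$. For $\sigma\in[0,1]$, the only fixed point of $\sigma\mathcal K_0$ in the closed box $(\rho,\rho)$ is zero, so $\deg(\rho,\rho)=1$. By additivity, the degree on $\{\rho<|u_i|_\infty<R,\ i=1,2\}$ equals
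\[
\deg(R,R)-\deg(R,\rho)-\deg(\rho,R)+\deg(\rho,\rho)=1 .
\]
Hence a positive solution exists. All positive solutions satisfy $\rho<|u_i|_\infty<R$. By elliptic estimates they form a compact subset of $C^1(\overline\Omega)^2$, on which $\cL$ attains its minimum.
\end{proof}

\begin{proof}[\bf Proof for $\beta<-\sqrt{\mu_1\mu_2}$]
Take $U^0$ from Proposition \ref{estimate}. Put $\gamma(t)=(t_1u_1^0,t_2u_2^0)$ and $c_0=\Phi(U^0)$, and fix $c_1\in(c_0,\cC_*)$. Choose $R$ such that $\cL(\gamma(t))<0$ when $\max_it_i=R$.

Since $\beta<0$, we have $\partial_i\cL(U)u_i\ge\|u_i\|^2-C\|u_i\|^4$, whatever the other component is. Also $\cL(U)\ge\frac12\|U\|^2-C\|U\|^4$. So we can fix $0<\rho<R\min_i\|u_i^0\|$ such that
\[
\partial_i\cL(U)u_i>0\ \text{ if }0<\|u_i\|\le\rho,\qquad\qquad\cL(U)\ge\rho^2/2\ \text{ if }\|u_1\|=\|u_2\|=\rho .
\]
Consider the sets
\[
\mathcal O=\{0<\cL<c_1,\ \|u_1\|,\|u_2\|>\rho/2\},\qquad
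\mathcal Z=\{\rho^2/2\le\cL\le c_0,\ \|u_1\|,\|u_2\|\ge\rho\}.
\]

We claim that $\inf_{\mathcal O}\|\cL'\|=0$. Suppose instead that $\|\cL'\|\ge2\sigma>0$ on $\mathcal O$. Gluing the vectors $\nabla\cL/\|\nabla\cL\|$ by a partition of unity, we obtain a locally Lipschitz field $X$ on $\mathcal O$ with
\[
\|X\|\le1,\qquad\cL'(U)X\ge\sigma,\qquad\langle X_i,u_i\rangle>0\ \text{ if }\|u_i\|\le\rho .
\]
Multiply $X$ by a locally Lipschitz cutoff that equals $1$ on $\mathcal Z$ and is supported in $\mathcal O$. Let $\Theta_s$ be the flow of the negative of the resulting field. This flow does not increase $\cL$, and it fixes $\gamma(\partial[0,R]^2)$ pointwise. It also leaves each set $\{\|u_i\|<\rho\}$ forward invariant.

Let $T>0$. By the Poincar\'e--Miranda theorem, there is $t\in[0,R]^2$ such that both components of $\Theta_T(\gamma(t))$ have norm $\rho$. The trajectory $\Theta_s(\gamma(t))$, $0\le s\le T$, must then stay in $\mathcal Z$. Hence $\rho^2/2\le c_0-\sigma T$, which is false for large $T$. The claim follows.

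Thus $\mathcal O$ contains a Palais--Smale sequence, and Proposition \ref{PS} gives a positive solution of energy at most $c_1$. In particular $\cC_+<\cC_*$. A minimizing sequence of positive solutions is bounded by Lemma \ref{bounded}, so $\cC_+$ is finite. This sequence lies in $\cN$ and is a Palais--Smale sequence. A second application of Proposition \ref{PS} yields a positive solution of energy $\cC_+$.
\end{proof}

\end{document}
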